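\documentclass[11pt,letterpaper]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\bt}{\mathbb T}
\newcommand{\bz}{\mathbb Z}
\newcommand{\cm}{\mathcal M}
\newcommand{\p}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\title[An Elementary Proof of Well-posedness for Periodic KdV]
{An Elementary Proof of Local Well-posedness of the Periodic Korteweg-de Vries Equation Below $H^{-\frac12}(\mathbb T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McConnell and Oh proved, without inverse scattering, that the periodic Korteweg-de Vries equation is locally well-posed for small data in $H^s(\mathbb T)$ when $s>-\frac23$. We give a short, self-contained proof which includes $s=-\frac23$ and yields uniqueness in a space that does not depend on the data. After the Miura substitution, we estimate the modulus of continuity in time of each Fourier coefficient. Bourgain spaces, Strichartz estimates and dyadic decompositions are not needed.
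\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the Korteweg-de Vries (KdV) equation on $\bt=\mathbb R/2\pi\bz$,
\begin{equation}\label{eq:kdv}
\left|\begin{array}{l} u_t+u_{xxx}=(u^2)_x\\ u|_{t=0}=u_0\in H^s(\bt),\end{array}\right.
\end{equation}
where data and solutions are real-valued and have mean zero.

Bourgain \cite{Bour} introduced the $X^{s,b}$ spaces and solved \eqref{eq:kdv} for $s\geq0$. The range was enlarged to $s\geq-\frac12$ through the work of Kenig, Ponce and Vega \cite{KPV} and of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. Below this index the solution map is not uniformly continuous \cite{CCT}. Complete integrability nevertheless gives global well-posedness down to $H^{-1}$, by the inverse spectral method of Kappeler and Topalov \cite{KT} or the commuting flows of Killip and Vi\c{s}an \cite{KV}. Molinet \cite{Mol} showed that this is optimal.

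For the modified KdV (mKdV) equation, uniform continuity is lost below $H^{\frac12}$. Takaoka and Tsutsumi \cite{TT} passed this threshold without integrability. They found a smoothing effect for the moduli of the Fourier coefficients, and worked in an $X^{s,b}$ space depending on the data. Their condition $s>\frac38$ was improved to $s>\frac13$ by Nakanishi, Takaoka and Tsutsumi \cite{NTT}. Molinet, Pilod and Vento \cite{MPV} then proved unconditional well-posedness for $s\geq\frac13$ by combining $X^{s,b}$ estimates, refined Strichartz estimates and modified energies.

McConnell and Oh \cite[Theorem 1]{MO} obtained the KdV counterpart of \cite{NTT}. For $-\frac23<s\leq-\frac12$ and small data, they proved local existence, uniqueness in a space $Y(u_0)$, and continuous dependence. They use a modulation-restricted normal form, data-dependent Bourgain spaces, and an $L^6$ estimate that comes from decoupling. Our purpose is to give an elementary proof of their theorem.

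Since $u^2$ is undefined for a general $u\in H^s$ with $s<0$, equation \eqref{eq:kdv} has to be read through a change of unknown. In \cite{MO} this is the normal form; see also \cite{CCR} on the line. We use the mean-zero form of Miura's substitution \cite{Miura},
\[
u=\cm(v):=3\big(v_x+\Pi(v^2)\big),
\]
where $\Pi$ subtracts the mean. We call $u$ a \emph{solution} of \eqref{eq:kdv} on $[0,T]$ if $u(0)=u_0$ and $u=\cm(v)$, where $v\in C([0,T],H^{s+1})$ is real, has mean zero, and satisfies
\begin{equation}\label{eq:mkdv}
v_t+v_{xxx}=6\,\Pi(v^2)v_x:=2(v^3)_x-6\Big(\frac1{2\pi}\int_\bt v^2\,dx\Big)v_x
\end{equation}
in the sense of distributions. We will see in Lemma~\ref{le:miura} that every small $u$ has exactly one representation $u=\cm(v)$, and that for smooth $u$ this is the classical notion of solution. Uniqueness will hold in the space $Y^s_T$ of functions whose Fourier coefficients $u_n(t)$ are continuous and satisfy
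\[
\|u\|_{Y^s_T}^2:=\sum_{n\neq0}|n|^{2s}\sup_{0\leq t\leq T}|u_n(t)|^2<\infty .
\]

\begin{theorem}\label{th:main}
For every $s\geq-\frac23$ there is $\varepsilon>0$ with the following property. If $u_0\in H^s(\bt)$ is real-valued with mean zero, $\|u_0\|_{H^s}<\varepsilon$, and $0<T\leq1$, then \eqref{eq:kdv} has exactly one solution $u\in C([0,T],H^s)\cap Y^s_T$. The map $u_0\mapsto u$ is continuous from this ball into $C([0,T],H^s)$.
\end{theorem}

\begin{remark}
Smooth data have global smooth solutions \cite{BS}, and these lie in $Y^s_T$. Hence the map in Theorem~\ref{th:main} is the unique continuous extension of the classical flow. In particular, the solution does not depend on our choice of change of unknown, and it agrees with that of \cite{KT,KV}.
\end{remark}

The proof rests on the following observation. A nonresonant interaction in \eqref{eq:mkdv} oscillates in time at a rate no smaller than its largest spatial frequency. To estimate it, we only need to know how $e^{-in^3t}v_n(t)$ varies over times $O(1/|n|)$, and we record this in a H\"older-type norm on each coefficient. The resonant term rotates $v_n$ with angular speed $O(|n|^{\frac13})$, and such a rotation is a bounded multiplier for this norm. Thus the space need not be adapted to the data, and the multilinear estimates reduce to two sums with positive terms. The tools are the Cauchy-Schwarz inequality, the embedding $H^{\frac13}\subset L^6$ and the Arzel\`a-Ascoli theorem. Miura's identity is used as an algebraic fact; no Lax pair or higher conservation law enters.

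Several ideas come from earlier work. The invertibility of the mean-zero Miura map is known \cite{CKSTT,KTR}, and with it Theorem~\ref{th:main} could also be deduced from the main theorem of \cite{MPV}. Our contribution is the short treatment of \eqref{eq:mkdv}, which quotes no well-posedness result. Lemma~\ref{le:smooth} is a version of the smoothing effect of \cite{TT,NTT,MPV}. We prove it by one differentiation by parts, as in \cite{BIT}, and a cancellation of the kind found in \cite{NTT,MPV,MO}. H\"older continuity in time of the interaction representation was used for KdV by Gubinelli \cite{Gub}, and the time scale $1/|n|$ appears in \cite{Mol}. The second term of our weight \eqref{eq:w} is modeled on the high-modulation weight of \cite{MO}. As in \cite{MPV,MO}, continuous dependence is derived from compactness and uniqueness.

Section~\ref{s:not} fixes notation. Section~\ref{s:spaces} introduces the norms and an oscillatory integral bound. In Section~\ref{s:setup} we study $\cm$ and write \eqref{eq:mkdv} in Fourier variables. The nonlinear estimates are in Section~\ref{s:est}, and Theorem~\ref{th:main} is proved in Section~\ref{s:proof}.

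\section{Notations}\label{s:not}

Throughout, $\si=s+1\geq\frac13$ and $0<T\leq1$. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $\si$. The supremum norm on $[0,T]$ is $\|\cdot\|_\infty$.

For a sequence $A$ indexed by $\bz\setminus\{0\}$ we put $\|A\|_{h^\si}^2=\sum|n|^{2\si}|A_n|^2$. In convolutions such sequences are extended by zero. We write $f=\sum f_ne^{inx}$, and from now on $H^\si$ consists of the real mean-zero $f$ with $\|f\|_{H^\si}:=\|(f_n)\|_{h^\si}<\infty$. The projection onto $|n|\leq M$ is $P_M$. H\"older's inequality and $H^{\frac13}\subset L^6\subset L^4$ give
\begin{equation}\label{eq:sob}
\begin{aligned}
\|A*B\|_{\ell^2}&\lesssim\|A\|_{h^{1/3}}\|B\|_{h^{1/3}},\\
\|A*B*C\|_{\ell^2}&\lesssim\|A\|_{h^{1/3}}\|B\|_{h^{1/3}}\|C\|_{h^{1/3}}.
\end{aligned}
\end{equation}
Given $v(t,x)$, we always write $a_n(t)=e^{-in^3t}v_n(t)$.

\section{Functional spaces}\label{s:spaces}

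By dominated convergence, $Y^\si_T\subset C([0,T],H^\si)$, and for $v\in Y^\si_T$ the function $T'\mapsto\|v\|_{Y^\si_{T'}}$ is continuous on $[0,T]$, with value $\|v(0)\|_{H^\si}$ at $0$.

For continuous $f:[0,T]\to\mathbb C$, let $\omega(f,L)=\sup_{|t-t'|\leq\pi/L}|f(t)-f(t')|$. For $n\neq0$ define
\begin{equation}\label{eq:w}
w(n,L)=L^{\frac12}+(|n|L)^{\frac13},\qquad
\tn{f}_n=\|f\|_\infty+\sup_{L\geq|n|}w(n,L)\,\omega(f,L).
\end{equation}
Note that $w(n,L)$ increases with $L$, while $w(n,L)/L^{\frac12}$ decreases. Since $w(n,L)/L\leq2|n|^{-\frac13}$ for $L\geq|n|$, we have
\begin{equation}\label{eq:alg}
\tn{fg}_n\leq\tn f_n\tn g_n,\qquad \tn f_n\lesssim\|f\|_\infty+|n|^{-\frac13}\|f'\|_\infty .
\end{equation}
Our auxiliary space $Z^\si\subset Y^\si_T$ has the norm $\|v\|_{Z^\si}=\|(\tn{a_n}_n)\|_{h^\si}$.

\begin{lemma}\label{le:osc}
Let $f=\prod f_j$ be a product of at most six functions, let $n_j$ be nonzero integers, and let $\Phi\in\mathbb R$ satisfy $|\Phi|\geq\max|n_j|$. Put
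\[
Q=\sum_j\tn{f_j}_{n_j}\prod_{l\neq j}\|f_l\|_\infty,\qquad I(t)=\int_0^te^{i\Phi t'}f(t')\,dt'.
\]
Then, for every $n\neq0$,
\begin{align}
\|I\|_\infty&\lesssim Q/\min_jw(n_j,|\Phi|),\label{eq:osc1}\\
\tn I_n&\lesssim Q\,w(n,|\Phi|)/|\Phi|,\label{eq:osc2}\\
\tn{e^{i\Phi t}f}_n&\lesssim Q\,w(n,|\Phi|).\label{eq:osc3}
\end{align}
\end{lemma}

\begin{proof}
We have $\|f\|_\infty\leq Q$, and $\omega(f,L)\leq Q/\min_jw(n_j,L)$ for $L\geq|\Phi|$. Let $W_0=\min_jw(n_j,|\Phi|)$, so that $|\Phi|^{\frac12}\leq W_0\leq2|\Phi|$. Cut an interval $[t,t+h]\subset[0,T]$ into full periods of $e^{i\Phi t'}$ and one shorter piece. On each period, pair $t'$ with $t'+\pi/|\Phi|$, where the exponential has the opposite sign. This gives
\[
|I(t+h)-I(t)|\lesssim Q\big(\min(h,|\Phi|^{-1})+h/W_0\big),
\]
and \eqref{eq:osc1} follows. So does \eqref{eq:osc2}, because $1/W_0\leq w(n,|\Phi|)/|\Phi|$ and, for $L\geq|n|$,
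\[
w(n,L)\min(L^{-1},|\Phi|^{-1})\leq w(n,|\Phi|)/|\Phi|,\qquad w(n,L)/L\leq2 .
\]
For \eqref{eq:osc3}, bound $\omega(e^{i\Phi t}f,L)$ by $2Q$ when $L\leq|\Phi|$, and by a multiple of $Q(|\Phi|/L+L^{-\frac12})\lesssim Q(|\Phi|/L)^{\frac12}$ when $L\geq|\Phi|$. Then use the two monotonicity properties of $w$.
\end{proof}

\section{Problem set-up}\label{s:setup}

We begin with the properties of $\cm$ that reduce Theorem~\ref{th:main} to a statement about \eqref{eq:mkdv}.

\begin{lemma}\label{le:miura}
\begin{enumerate}
\item The map $\cm:H^\si\to H^{\si-1}$ is continuous and injective. It has a Lipschitz inverse on a ball about the origin of $H^{\si-1}$.
\item For $v\in C([0,T],H^\si)$, we have $\cm(v)\in Y^{\si-1}_T$ if and only if $v\in Y^\si_T$.
\item A smooth mean-zero $u$ is a solution of \eqref{eq:kdv} if and only if it is a classical solution.
\end{enumerate}
\end{lemma}

\begin{proof}
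From $|n|^\si\lesssim|p|^\si+|n-p|^\si$ and Cauchy-Schwarz,
\[
|(fg)_n|\lesssim|n|^{-\si}\|f\|_{H^\si}\|g\|_{H^\si},
\]
and the sequence $|n|^{-\si}$ belongs to $h^{\si-1}$. Thus $\Pi(v^2)\in Y^{\si-1}_T$ whenever $v\in C([0,T],H^\si)$, which proves (2). It also follows that $(f,g)\mapsto\Pi(fg)$ is bounded from $H^\si\times H^\si$ to $H^{\si-1}$. Hence $\cm$ is continuous, and the contraction principle applied to $v=\p_x^{-1}(\frac13u-\Pi(v^2))$ gives the local inverse.

Next we claim that, for real $b,g\in L^2$ with $g$ of mean zero,
\begin{equation}\label{eq:inj}
g_x+\Pi(bg)=0\quad\Longrightarrow\quad g=0 .
\end{equation}
Indeed, $g_x+bg$ is a constant $c$. So $g$ is absolutely continuous, and it vanishes at some $x_0$. Let $B(x)=\int_{x_0}^xb$. Integrating $(ge^B)_x=ce^B$ over $[x_0,x_0+2\pi]$ gives $c=0$, and then $g=0$. Taking $g=v-\wt v$ and $b=v+\wt v$ shows that $\cm$ is injective.

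If $u$ is smooth, let $\psi(t,\cdot)>0$ be the normalized ground state of $-\p_x^2+\frac13u(t)$ on $\bt$. It is smooth in $(t,x)$ because the lowest eigenvalue is simple, and $v=\psi_x/\psi$ satisfies $\cm(v)=u$. Direct differentiation gives Miura's identity
\[
u_t+u_{xxx}-(u^2)_x=3\big(g_x+\Pi(2vg)\big),\qquad g=v_t+v_{xxx}-6\,\Pi(v^2)v_x .
\]
As $g$ has mean zero, (3) follows from \eqref{eq:inj}.
\end{proof}

For $n\neq0$, let
\[
\Gamma_n=\{(n_1,n_2,n_3)\in\bz^3:\ n_1+n_2+n_3=n,\ \ n_1,n_2,n_3\notin\{0,n\}\}.
\]
The terms of $(v^3)_n$ in which some $n_j$ equals $n$ add up to $3v_n\sum_m|v_m|^2-3|v_n|^2v_n$. Therefore \eqref{eq:mkdv} is the system
\begin{equation}\label{eq:F}
(\p_t-in^3)v_n=F_n:=-6in|v_n|^2v_n+2in\sum_{\Gamma_n}v_{n_1}v_{n_2}v_{n_3}.
\end{equation}
Each $F_n$ is a continuous function of $v\in H^{\frac13}$, so the coefficients of a solution are $C^1$ in time. By a \emph{truncated solution} we mean a function $v=P_Mv$ that satisfies \eqref{eq:F} for $0<|n|\leq M$. This finite system conserves the $L^2$ norm, since $\int v\,\Pi(v^2)v_x\,dx=0$, so its solutions are global.

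On $\Gamma_n$ we set $n_4=-n$ and list $|n_1|,\dots,|n_4|$ as $N=N_1\geq N_2\geq N_3\geq N_4$. Since $\sum n_j=0$, we have $N_2\geq N/3$. Each $|n_j+n_l|$ with $j\neq l$ is one of the positive integers $|n-n_1|$, $|n-n_2|$, $|n-n_3|$. Define
\[
\Phi=\sum_{j=1}^4n_j^3=-3(n-n_1)(n-n_2)(n-n_3),\qquad W=w(N,|\Phi|).
\]

\begin{lemma}\label{le:cases}
Each point of $\Gamma_n$ falls into one of two cases, with $k=|n_j+n_l|$ for some $j\neq l$.

\textbf{Case 1:} $N_4>N/6$ and $|\Phi|\geq Nk^2$.

\textbf{Case 2:} $N_4\leq N/6$ and $|\Phi|\gtrsim N^2k$, where $n_j,n_l$ are the two frequencies of smallest modulus.

\noindent In both cases $|\Phi|\geq N$, and the four weights $w(n_1,|\Phi|),\dots,w(n_4,|\Phi|)$ are comparable to $W$. In Case 2, $W\sim|\Phi|^{\frac12}$.
\end{lemma}

\begin{proof}
For each $l$ we have $|\Phi|=3\prod_{j\neq l}|n_j+n_l|$ and $\sum_{j\neq l}(n_j+n_l)=2n_l$. Taking $|n_l|=N$, we see that one factor is at least $2N/3$. So $|\Phi|\geq2Nk^2$ always holds with $k$ the smallest factor. If $N_4\leq N/6$, take $|n_l|=N_4$ instead. The two factors containing the largest frequencies are then at least $N/6$, which gives Case 2. The claim on the weights is clear in Case 1. In Case 2 it follows from $(N|\Phi|)^{\frac13}\lesssim|\Phi|^{\frac12}$.
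\end{proof}

\section{Estimates}\label{s:est}

\subsection{Frequency sums}
The bounds \eqref{eq:osc2} and \eqref{eq:osc1} lead to the following two sums.

\begin{lemma}\label{le:sum}
For nonnegative sequences $A,B,C$,
\begin{equation}\label{eq:sum1}
\Big\|\sum_{\Gamma_n}\frac{NW}{|\Phi|}A_{n_1}B_{n_2}C_{n_3}\Big\|_{h^\si}\lesssim\|A\|_{h^\si}\|B\|_{h^\si}\|C\|_{h^\si}.
\end{equation}
If $\Gamma_n'$ is the part of $\Gamma_n$ where $N_3\geq\frac1{20}|n|^{\frac23}$, then
\begin{equation}\label{eq:sum2}
\sum_{\Gamma_n'}\frac1WA_{n_1}B_{n_2}C_{n_3}\lesssim|n|^{-\frac53}\|A\|_{h^{1/3}}\|B\|_{h^{1/3}}\|C\|_{h^{1/3}}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\kappa(p,q)=|p+q|^{-\frac12}|pq|^{-\frac13}$, defined for $pq(p+q)\neq0$, is square summable:
\begin{equation}\label{eq:kappa}
\sum_{p,q}\kappa(p,q)^2=\sum_{r\neq0}\frac1{|r|}\sum_{p\neq0,r}|p(r-p)|^{-\frac23}\lesssim\sum_{r\neq0}|r|^{-\frac43}<\infty .
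\end{equation}

By duality, \eqref{eq:sum1} says that $\sum_n\sum_{\Gamma_n}\mu\prod_{j=1}^4c^{(j)}_{n_j}\lesssim1$ for nonnegative unit vectors $c^{(j)}\in\ell^2$, where
\[
\mu=\frac{NW}{|\Phi|}\,\frac{|n|^{2\si}}{(N_1N_2N_3N_4)^\si}\lesssim\frac{NW}{|\Phi|(N_3N_4)^{\frac13}} .
\]
In Case 1, since $k\leq2N$,
\[
\mu\lesssim N^{\frac13}|\Phi|^{-\frac12}+N^{\frac23}|\Phi|^{-\frac23}\leq N^{-\frac16}k^{-1}+k^{-\frac43}\lesssim|n_j+n_l|^{-\frac76}.
\]
We fix the value of $n_j+n_l$, apply Cauchy-Schwarz to this pair and to the complementary pair, and then sum over that value. In Case 2, $\mu\lesssim\kappa(n_j,n_l)$. We apply Cauchy-Schwarz to the complementary pair, and then in $(n_j,n_l)$ using \eqref{eq:kappa}. There are only six pairs $\{j,l\}$, so \eqref{eq:sum1} is proved.

In \eqref{eq:sum2} the frequency $n$ is fixed, and we need $\sum_{\Gamma_n'}\nu\prod_{j=1}^3c^{(j)}_{n_j}\lesssim1$, where $\nu=n^2W^{-1}(N_1N_2N_3N_4)^{-\frac13}$. It is enough to show that
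\begin{equation}\label{eq:nu}
\nu\lesssim\sum_{j=1}^3\big(|n-n_j|^{-\frac23}+|n_j|^{-\frac23}\big).
\end{equation}
Indeed, the $j$-th term is an $\ell^2$ function of $n_j$ alone, so Cauchy-Schwarz applies first in the other two frequencies and then in $n_j$.

In Case 1, $W\geq(Nk)^{\frac23}$, so $\nu\lesssim k^{-\frac23}$. In Case 2, $W\gtrsim Nk^{\frac12}$, so
\[
\nu\lesssim|n|^{\frac13}k^{-\frac12}(N_3N_4)^{-\frac13},\qquad\text{and also}\qquad k/2\leq N_3\leq k+N_4 .
\]
If $N_4=|n|$, this gives $\nu\lesssim k^{-\frac56}$. Otherwise $N_4=|n_j|$ for some $j\leq3$, and $|n|^{\frac13}\lesssim N_3^{\frac12}$ gives
\[
\nu\lesssim(k+N_4)^{\frac16}k^{-\frac12}N_4^{-\frac13}\lesssim\min(k,N_4)^{-\frac23}.
\]
This proves \eqref{eq:nu}.
\end{proof}

\subsection{A priori estimate}
We next show that a solution in $Y^\si_T$ with small data lies in $Z^\si$, and we control its high frequencies.

\begin{lemma}\label{le:apriori}
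There are $\delta,C_0>0$ such that the following holds. Let $v\in Y^\si_T$ be a solution of \eqref{eq:mkdv}, or a truncated solution, with $\|v(0)\|_{H^\si}\leq\delta$. Then $A_n=\tn{a_n}_n$ satisfies
\begin{align}
\|v\|_{Z^\si}=\|A\|_{h^\si}&\leq C_0\|v(0)\|_{H^\si},\label{eq:apriori}\\
\|1_{|n|>3M}A\|_{h^\si}&\leq C_0\|(1-P_{3M})v(0)\|_{H^\si}+\tfrac12\|1_{|n|>M}A\|_{h^\si}\quad(M\geq1).\label{eq:tail}
\end{align}
\end{lemma}

\begin{proof}
Let $S_n=\|v_n\|_\infty\leq A_n$. Suppose at first that $\|v\|_{Y^\si_T}=\|S\|_{h^\si}\leq\eta$, where $\eta\leq1$ is a small constant. The integrating factor for the resonant term,
\[
E_n(t)=\exp\Big(6in\int_0^t|v_n|^2\,dt'\Big),
\]
has $|E_n|=1$ and $|E_n'|\leq6|n|^{\frac13}$. Hence \eqref{eq:alg} gives
\begin{equation}\label{eq:E}
\tn{E_n}_n=\tn{E_n^{-1}}_n\lesssim1 .
\end{equation}
Unless the mode $n$ is removed by truncation, \eqref{eq:F} reads
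\[
E_n(t)a_n(t)=v_n(0)+2in\sum_{\Gamma_n}\int_0^te^{i\Phi t'}a_{n_1}a_{n_2}a_{n_3}E_n\,dt',
\]
and the series converges absolutely by \eqref{eq:sob}. From \eqref{eq:osc2}, \eqref{eq:E} and the symmetry of $\Gamma_n$, we obtain for all $n$
\begin{equation}\label{eq:An}
A_n\lesssim|v_n(0)|+|n|\sum_{\Gamma_n}\frac W{|\Phi|}A_{n_1}S_{n_2}S_{n_3}.
\end{equation}

We do not yet know that $A\in h^\si$, so we insert the weight $\beta_n=\min(1,\lambda/|n|)$. By \eqref{eq:alg} and \eqref{eq:F}, $A_n\lesssim S_n+|n|^{\frac23}(S*S*S)_n$. Also $S*S*S\in h^{\si-\frac13}$, by \eqref{eq:sob} and $|n|\leq3\max_{j\leq3}|n_j|$. Thus $\beta A\in h^\si$. Since $|n|\beta_n\leq\min(N,\lambda)\leq N\beta_{n_1}$, estimates \eqref{eq:An} and \eqref{eq:sum1} give
\[
\|\beta A\|_{h^\si}\lesssim\|v(0)\|_{H^\si}+\eta^2\|\beta A\|_{h^\si}.
\]
We fix $\eta$ so that the last term can be absorbed, and let $\lambda\to\infty$ to get \eqref{eq:apriori}.

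Now take $\delta<\eta$ with $C_0\delta\leq\eta/2$. Applied on $[0,T']$, the above shows that $\|v\|_{Y^\si_{T'}}\leq\eta$ implies $\|v\|_{Y^\si_{T'}}\leq\eta/2$. By continuity in $T'$, our initial supposition always holds.

Finally, if $|n|>3M$ then one of $|n_1|,|n_2|,|n_3|$ exceeds $M$. So \eqref{eq:tail} follows from \eqref{eq:An}, \eqref{eq:sum1} and \eqref{eq:apriori}, after decreasing $\delta$.
\end{proof}

\subsection{Estimate of the resonant term}
To compare two solutions, we must compare the speeds $6n|v_n|^2$ at which their coefficients rotate.

\begin{lemma}\label{le:smooth}
Let $v,\wt v$ be solutions of \eqref{eq:mkdv} in the unit ball of $Z^{1/3}$ with $v(0)=\wt v(0)$. Then
\[
\sup_{n\neq0}\,|n|\,\big\||v_n|^2-|\wt v_n|^2\big\|_\infty\lesssim\|v-\wt v\|_{Z^{1/3}}.
\]
\end{lemma}

\begin{proof}
Fix $t$ and $n$; as $v_{-n}=\overline{v_n}$, we may take $n>0$. We will write $n(|v_n(t)|^2-|v_n(0)|^2)$ as the real part of a sum of boundedly many multilinear forms in $v$, of degree four or six, with coefficients independent of $v$. We will bound each form by $O(1)$, using only that every factor obeys
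\[
\tn{a_m}_m\leq A_m\quad\text{for all $m$},\qquad \|A\|_{h^{1/3}}\lesssim1 .
\]
The factors may therefore come from different functions in the unit ball of $Z^{1/3}$, with $A$ the sum of their sequences. So the forms are bounded on $Z^{1/3}$, uniformly in $n$ and $t$, and the lemma follows by replacing $v$ with $\wt v$ one factor at a time.

Let $K=\frac1{10}n^{\frac23}$ and $D=\{(p,q):0<|p|,|q|\leq K,\ p+q\neq0\}$. We will repeatedly use
\begin{equation}\label{eq:basic}
\sum_{(p,q)\in D}|p+q|^{-\frac12}A_pA_q\lesssim1,\qquad \|1_{|m|\geq n/2}A\|_{\ell^2}\lesssim n^{-\frac13},
\end{equation}
the first of which follows from \eqref{eq:kappa}. For $\big||m|-n\big|\leq2K$, a triple in $\Gamma_m$ has at most two entries of modulus $\leq K$. Separating the triples with exactly two, we get
\begin{equation}\label{eq:split}
F_m=R_m+G_m+6im\sum_{(p,q)\in D}v_pv_qv_{m-p-q}.
\end{equation}
Here $R_m=-6im|v_m|^2v_m=O(1)$, and $G_m$ collects the other triples. These have $N_3>K$ and so lie in $\Gamma_m'$. By \eqref{eq:osc1}, Lemma~\ref{le:cases} and \eqref{eq:sum2}, for any $\phi$,
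\begin{equation}\label{eq:G}
\Big|\int_0^te^{-im^3t'}G_m\,\phi\,dt'\Big|\lesssim n^{-\frac23}\tn\phi_m .
\end{equation}

We insert \eqref{eq:split} into
\[
n\big(|v_n(t)|^2-|v_n(0)|^2\big)=2n\RE\int_0^tF_nv_{-n}\,dt'.
\]
The term $R_nv_{-n}$ is purely imaginary. The term with $G_n$ is $O(n^{\frac13}A_{-n})=O(1)$, by \eqref{eq:G} with $\phi=a_{-n}$. What remains is $12\RE J$, where
\[
J=in^2\sum_{(n_2,n_3)\in D}\int_0^tv_{n_1}v_{n_2}v_{n_3}v_{n_4}\,dt',\qquad r=n_2+n_3,\quad n_1=n-r,\quad n_4=-n.
\]
We may assume that $D$ is nonempty, so $n>30$. In this sum $\Phi=-3r(n-n_2)(n-n_3)$, and hence
\begin{equation}\label{eq:phi}
|\Phi|\sim n^2|r|,\qquad \frac{n^2}\Phi=-\frac1{3r}\big(1+O(n^{-\frac13})\big).
\end{equation}
Differentiating $v_{n_1}v_{n_2}v_{n_3}v_{n_4}$ by means of \eqref{eq:F} gives
\[
J=\sum_{(n_2,n_3)\in D}\frac{n^2}\Phi\bigg(\Big[v_{n_1}v_{n_2}v_{n_3}v_{n_4}\Big]_0^t-\sum_{j=1}^4\int_0^tF_{n_j}\prod_{l\neq j}v_{n_l}\,dt'\bigg).
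\]
The boundary terms are $O(1)$ by \eqref{eq:basic}.

\medskip
\noindent\textbf{Low frequencies: $j=2,3$.} By symmetry take $j=2$. We have $|F_{n_2}|\lesssim K(A*A*A)_{n_2}$. For each fixed $r$, Cauchy-Schwarz and \eqref{eq:sob} give $\sum|F_{n_2}|A_{n_3}\lesssim K$. The contribution is thus at most a multiple of
\[
KA_{-n}\sum_{0<|r|\leq2K}|r|^{-1}A_{n-r}\lesssim Kn^{-\frac23}\lesssim1 .
\]

\medskip
\noindent\textbf{High frequencies: $j=1,4$.} Let $\{j,l\}=\{1,4\}$, and split $F_{n_j}$ by \eqref{eq:split}. The part $R_{n_j}$ contributes $O(1)$ by \eqref{eq:basic}. For $G_{n_j}$ we use \eqref{eq:G} with $\phi=e^{i\Phi t'}a_{n_2}a_{n_3}a_{n_l}$. By \eqref{eq:osc3},
\[
\tn\phi_{n_j}\lesssim n|r|^{\frac12}A_{n_2}A_{n_3}A_{n_l}\lesssim n^{\frac23}|r|^{\frac12}A_{n_2}A_{n_3},
\]
so this part also contributes $O(1)$ by \eqref{eq:basic}. The last part is
\begin{equation}\label{eq:six}
-6i\sum_{(n_2,n_3)\in D}\ \sum_{(p,q)\in D}\frac{n^2n_j}\Phi\int_0^tv_{n_2}v_{n_3}v_pv_qv_mv_{n_l}\,dt',\qquad m=n_j-p-q .
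\end{equation}
Here $|m|\geq n/2$, so \eqref{eq:sob} and \eqref{eq:basic} show that the majorant of this sum satisfies
\[
n\sum_{(n_2,n_3)\in D}|r|^{-1}A_{n_2}A_{n_3}A_{n_l}\sum_{(p,q)\in D}A_pA_qA_m\lesssim n^{\frac13}.
\]
We need to gain a factor $n^{-\frac13}$ over this bound.

If $m+n_l\neq0$, then $|m^3+n_l^3|\geq m^2-mn_l+n_l^2\geq\frac34(\frac45n)^2$. The cubes of the other four frequencies add up to at most $4K^3=n^2/250$ in modulus. The sum of all six cubes therefore has modulus at least $n^2/3$, which exceeds the modulus of each frequency. So \eqref{eq:osc1} applies with this sum as the phase, and gains a factor $n^{-1}$.

If $m+n_l=0$, then $p+q=-r$. We replace $n^2/\Phi$ by $-1/(3r)$, and the error gains $n^{-\frac13}$ by \eqref{eq:phi}. Since $n_j$ and $n_l$ depend only on $n$ and $r$, what is left of \eqref{eq:six} equals
\[
2i\sum_{r\neq0}\frac{n_j}r\int_0^t\Big|\sum_{(p,q)\in D,\ p+q=r}v_pv_q\Big|^2|v_{n_l}|^2\,dt'.
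\]
This is purely imaginary for every real-valued $v$, so it does not appear in $\RE J$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}

By Lemma~\ref{le:miura}, it suffices to prove the following for some $\delta>0$: if $\|f\|_{H^\si}\leq\delta$, then \eqref{eq:mkdv} has exactly one solution $v\in Y^\si_T$ with $v(0)=f$, and $v$ depends continuously on $f$.

\medskip
\noindent\textbf{Uniqueness.} Let $v,\wt v$ be two such solutions. By Lemma~\ref{le:apriori}, the sequence $B_n=\tn{a_n}_n+\tn{\wt a_n}_n$ has $\|B\|_{h^{1/3}}\leq2C_0\delta$, which we may assume is at most $1$. With $E_n$ the integrating factor of $v$, the difference $d_n=a_n-\wt a_n$ satisfies $d_n(0)=0$ and
\begin{multline*}
\p_t(E_nd_n)=-6in\big(|v_n|^2-|\wt v_n|^2\big)\wt a_nE_n\\
+2in\sum_{\Gamma_n}e^{i\Phi t}\big(a_{n_1}a_{n_2}a_{n_3}-\wt a_{n_1}\wt a_{n_2}\wt a_{n_3}\big)E_n .
\end{multline*}
We integrate in time. Lemma~\ref{le:smooth} and \eqref{eq:alg} control the first term, and \eqref{eq:osc2} controls the second. Together with \eqref{eq:E}, this gives
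\[
\tn{d_n}_n\lesssim B_n\|v-\wt v\|_{Z^{1/3}}+\sum_{\Gamma_n}\frac{NW}{|\Phi|}\tn{d_{n_1}}_{n_1}B_{n_2}B_{n_3}.
\]
By \eqref{eq:sum1} with $\si=\frac13$, we get $\|v-\wt v\|_{Z^{1/3}}\lesssim\delta\|v-\wt v\|_{Z^{1/3}}$. Hence $v=\wt v$ if $\delta$ is small.

\medskip
\noindent\textbf{Compactness.} Let $v^j\in Y^\si_T$ be solutions or truncated solutions whose data have norm at most $\delta$ and converge to $f$ in $H^\si$. Let $A^j$ be the corresponding sequences from Lemma~\ref{le:apriori}, and put
\[
\tau(M)=\sup_j\|1_{|n|>M}A^j\|_{h^\si}.
\]
This function is finite and nonincreasing. The data have uniformly small tails, so \eqref{eq:tail} gives $\lim\tau\leq\frac12\lim\tau$, that is, $\tau(M)\to0$. For each fixed $n$, the functions $v_n^j$ are uniformly bounded and uniformly Lipschitz, by \eqref{eq:apriori}, \eqref{eq:F} and \eqref{eq:sob}. The Arzel\`a-Ascoli theorem and a diagonal argument now give a subsequence that converges in $Y^\si_T$.

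\medskip
\noindent\textbf{Existence and continuity.} First take $v^j$ to be the solution truncated at frequency $j$ with data $P_jf$. Since each $F_n$ is continuous on $H^{\frac13}$, a subsequential limit satisfies the integrated form of \eqref{eq:F} for every $n$. It is thus a solution in $Y^\si_T$ with data $f$.

Next take $v^j$ to be the solutions with data $f^j\to f$. In the same way, every subsequence has a further subsequence converging in $Y^\si_T$ to a solution with data $f$. That solution is unique, so the whole sequence converges to it in $Y^\si_T$, and hence in $C([0,T],H^\si)$. Applying $\cm$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BIT} A.~Babin, A.~Ilyin, and E.~Titi, \emph{On the regularization mechanism for the periodic Korteweg-de Vries equation}, Comm. Pure Appl. Math. \textbf{64} (2011), 591--648.

\bibitem{BS} J.~Bona and R.~Smith, \emph{The initial-value problem for the Korteweg-de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A \textbf{278} (1975), 555--601.

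\bibitem{Bour} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. II. The KdV-equation}, Geom. Funct. Anal. \textbf{3} (1993), 209--262.

\bibitem{CCR} A.~Chapouto, S.~Correia, and J.~P.~Ramos, \emph{Gauge transform for the Korteweg-de Vries equation and well-posedness below the $H^{-1}$-scale}, arXiv:2601.15060.

\bibitem{CCT} M.~Christ, J.~Colliander, and T.~Tao, \emph{Asymptotics, frequency modulation, and low regularity ill-posedness for canonical defocusing equations}, Amer. J. Math. \textbf{125} (2003), 1235--1293.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao, \emph{Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$}, J. Amer. Math. Soc. \textbf{16} (2003), 705--749.

\bibitem{Gub} M.~Gubinelli, \emph{Rough solutions for the periodic Korteweg-de Vries equation}, Commun. Pure Appl. Anal. \textbf{11} (2012), 709--733.

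\bibitem{KTR} T.~Kappeler and P.~Topalov, \emph{Riccati map on $L^2_0(\mathbb T)$ and its applications}, J. Math. Anal. Appl. \textbf{309} (2005), 544--566.

\bibitem{KT} T.~Kappeler and P.~Topalov, \emph{Global wellposedness of KdV in $H^{-1}(\mathbb T,\mathbb R)$}, Duke Math. J. \textbf{135} (2006), 327--360.

\bibitem{KPV} C.~Kenig, G.~Ponce, and L.~Vega, \emph{A bilinear estimate with applications to the KdV equation}, J. Amer. Math. Soc. \textbf{9} (1996), 573--603.

\bibitem{KV} R.~Killip and M.~Vi\c{s}an, \emph{KdV is well-posed in $H^{-1}$}, Ann. of Math. \textbf{190} (2019), 249--305.

\bibitem{MO} R.~McConnell and S.~Oh, \emph{On local well-posedness of the periodic Korteweg-de Vries equation below $H^{-\frac12}(\mathbb T)$}, arXiv:2411.15069.

\bibitem{Miura} R.~Miura, \emph{Korteweg-de Vries equation and generalizations. I. A remarkable explicit nonlinear transformation}, J. Math. Phys. \textbf{9} (1968), 1202--1204.

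\bibitem{Mol} L.~Molinet, \emph{Sharp ill-posedness results for the KdV and mKdV equations on the torus}, Adv. Math. \textbf{230} (2012), 1895--1930.

\bibitem{MPV} L.~Molinet, D.~Pilod, and S.~Vento, \emph{On unconditional well-posedness for the periodic modified Korteweg-de Vries equation}, J. Math. Soc. Japan \textbf{71} (2019), 147--201.

\bibitem{NTT} K.~Nakanishi, H.~Takaoka, and Y.~Tsutsumi, \emph{Local well-posedness in low regularity of the mKdV equation with periodic boundary condition}, Discrete Contin. Dyn. Syst. \textbf{28} (2010), 1635--1654.

\bibitem{TT} H.~Takaoka and Y.~Tsutsumi, \emph{Well-posedness of the Cauchy problem for the modified KdV equation with periodic boundary condition}, Int. Math. Res. Not. (2004), no.~56, 3009--3040.

\end{thebibliography}

\end{document}
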